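\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Enriques surfaces up to universal homeomorphism]
{Classification of Enriques surfaces with normal canonical cover up to universal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Enriques surfaces which are universally homeomorphic to a given Enriques surface with normal canonical cover. For a classical or supersingular surface in characteristic 2 they are, up to Frobenius twist, the Enriques quotients of the same cover, with one exception. The covers with an elliptic double point admit a duality whose square is the Frobenius twist, and the quotients of the dual cover occur as well.
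\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $k$ be an algebraically closed field of characteristic $p>0$. If $p=2$, the canonical double cover $Y$ of a classical or supersingular Enriques surface is purely inseparable. When $Y$ is normal, it has a 1-dimensional family of Enriques quotients. This was discovered by Ekedahl, Hyland and Shepherd-Barron \cite{EHS} and extended to all normal covers by Schr\"oer \cite{S} and Matsumoto \cite{Ma}. Katsura and Kond\=o \cite{KK} wrote down such a family, and Kond\=o \cite{Ko} showed that the supersingular $K3$ surface with Artin invariant 1 gives three of them.

The members of such a family share one topological space. For this reason Schr\"oer calls the family a twistor curve, and he leaves open whether the comparison with the sphere of complex structures on a hyperk\"ahler manifold is more than an analogy \cite[Introduction]{S}. We prove that, apart from Frobenius twists and one new duality, the twistor curve consists of \emph{all} Enriques surfaces of the given topological type.

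We call two surfaces \emph{universally homeomorphic} if there is a finite purely inseparable $k$-morphism from one of them to a Frobenius twist of the other. Equivalently, their perfections are isomorphic over $k$.

\begin{theorem}\label{main}
Let $X$ and $X'$ be Enriques surfaces with canonical covers $Y$ and $Y'$. Assume that $Y$ is normal.
\begin{itemize}
\item[$(1)$] Suppose that $Y\to X$ is \'etale. Then $X'$ is universally homeomorphic to $X$ if and only if $X'$ is a Frobenius twist of $X$.
\item[$(2)$] Suppose that $Y\to X$ is inseparable and $Y$ has only rational double points. Then $X'$ is universally homeomorphic to $X$ if and only if $Y'$ is a Frobenius twist of $Y$.
\item[$(3)$] Suppose that $Y$ has a non-rational singularity. Then the Frobenius map has a canonical factorization $Y\to Y^*\to Y^{(2)}$ into maps of degree $2$. The surface $Y^*$ is again a normal canonical cover with a non-rational singularity, and $Y^{**}=Y^{(2)}$. The surface $X'$ is universally homeomorphic to $X$ if and only if $Y'$ is a Frobenius twist of $Y$ or of $Y^*$.
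\end{itemize}
\end{theorem}

The duality in (3) resembles the special isogenies behind the Suzuki and Ree groups. In general $Y^*$ is not a Frobenius twist of $Y$ (Proposition \ref{notwist}). The same proof describes all surjective morphisms.

\begin{theorem}\label{morphisms}
Let $X$ be a classical or supersingular Enriques surface in characteristic $2$ whose canonical cover $Y$ is normal. Let $\varphi:X'\to X$ be a surjective morphism from an Enriques surface. Then $\varphi$ is finite and purely inseparable, the canonical cover $Y'$ of $X'$ is normal, and one of the following holds, where $q\geq 1$ is a power of $2$.
\begin{itemize}
\item[$(a)$] $\deg\varphi=q^2$, and $\varphi$ is induced by a map $Y'\to Y'^{(q)}\cong Y$, the first arrow being the Frobenius map.
\item[$(b)$] $\deg\varphi=2q^2$, both covers have a non-rational singularity, and $\varphi$ is induced by a map $Y'\to Y'^*\to (Y'^*)^{(q)}\cong Y$.
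\end{itemize}
\end{theorem}

\begin{remark}
In case (2) the singularities of $Y$ and the Artin invariant of its resolution are therefore invariant under universal homeomorphisms of $X$. The distinction between classical and supersingular surfaces is not, since a cover with twelve nodes has quotients of both kinds. The three families of \cite{Ko} are three complete universal homeomorphism classes (Corollary \ref{three}). Over an uncountable field the Zariski topology alone suffices (Corollary \ref{zariski}).
\end{remark}

\begin{remark}
The theorem shows that normality of the canonical cover is invariant under universal homeomorphisms. We do not obtain a complete classification when both covers are non-normal. Proposition \ref{nonnormal} treats this case under an assumption on the genus one fibrations.
\end{remark}

The proof rests on the work of Rudakov and Shafarevich \cite{RS} and Ekedahl \cite{E} on inseparable morphisms, and on Matsumoto's description of the vector fields on $Y$. We break a universal homeomorphism into quotients by foliations. A degree estimate forces the tangent sheaf of each intermediate surface to split. A chain of more than two steps then gives a vector field on $Y$ fixing all singular points. By comparing an Euler characteristic with the homology of a Koszul complex we determine the quotient by this vector field, and we find that the chain ends one step later.

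Section \ref{sec2} collects the facts on foliations and canonical covers which we need, and section \ref{sec3} contains examples. In section \ref{sec4} we study vector fields fixing all singular points. The dual cover is constructed in section \ref{sec5}, and the two theorems are proved in section \ref{sec6}.

\section{Preliminaries}\label{sec2}

Unless it is a canonical cover, a surface is assumed to be normal, irreducible and projective over $k$. Let $S$ be a surface with function field $L$. For $q=p^r$, $r\in{\bf Z}$, the Frobenius twist $S^{(q)}$ is the surface with function field $L^q$ inside the perfect closure of $L$. We regard the function fields of universally homeomorphic surfaces as subfields of one perfect closure.

A foliation on $S$ is a saturated subsheaf $\calF\subset T_S$ of rank one which is closed under $p$-th powers. Foliations correspond to purely inseparable morphisms $\pi:S\to S'$ of degree $p$. The \emph{reverse foliation} $\calG\subset T_{S'}$ is the one corresponding to $S'\to S^{(p)}$. Wherever $S$ is smooth and $\calF$ is a subbundle, $S'$ is smooth and there is an exact sequence
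\begin{equation}\label{sequence}
0\to T_S/\calF\to \pi^*T_{S'}\to \calF^{\otimes p}\to 0,\qquad T_S/\calF=\pi^*\calG
\end{equation}
(see \cite{RS}, \cite{E}). In particular $\pi^*K_{S'}\sim K_S-(p-1)c_1(\calF)$. If $\calF$ is spanned by a vector field $D$, we write $S'=S^D$. We say that $D$ \emph{fixes} a point $P$ if $D(\calO_{S,P})\subset\fm_P$.

Given finite morphisms $S_0\to S_1\to\cdots\to S_n$, we fix an ample divisor on $S_0$, and we define the degree of a Weil divisor on $S_i$ by pulling it back to $S_0$.

\begin{lemma}\label{chain}
Let $S$ and $S'$ be universally homeomorphic surfaces.
\begin{itemize}
\item[$(1)$] There is a chain $S=S_0\to S_1\to\cdots\to S_n=S'^{(q)}$ in which $S_{i+1}$ is the quotient of $S_i$ by a foliation $\calF_i$, and $\calF_i$ differs from the reverse foliation $\calG_i$ for $0<i<n$.
\item[$(2)$] Assume that every foliation on $S$ has degree $\leq 0$. Then $\deg K_{S_n}\geq\deg K_{S_0}$. If equality holds, then every $\calF_i$ has degree $0$, and $T_{S_i}=\calF_i\oplus\calG_i$ for $0<i<n$.
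\end{itemize}
\end{lemma}
\begin{proof}
Let $L$, $L'$ be the function fields. After replacing $L'$ by a Frobenius power we have $L'\subset L$ and $L'\not\subset L^p$. Put $L_i=L'L^{p^i}$. The field $L_{i+1}=L'L_i^p$ contains $L_i^p$ properly, so its index in $L_i$ is at most $p$. If the index is one, the sequence is stationary from there on, and $L_i=L'$. Since $L_{i+1}$ contains $L'$, it is different from $L_{i-1}^p$. This proves (1).

As $\calF_i\neq\calG_i$, the sequence (\ref{sequence}) gives a non-zero map from the pullback of $\calF_i$ to $\calF_{i-1}^{\otimes p}$ outside a finite set. Hence $\deg\calF_i\leq p\deg\calF_{i-1}$. In case of equality the map is an isomorphism in codimension one, and $T_{S_i}=\calF_i\oplus\calG_i$ by reflexivity. By induction all $\deg\calF_i$ are $\leq 0$. Now (2) follows from
$\deg K_{S_n}=\deg K_{S_0}-(p-1)\sum_i\deg\calF_i$.
\end{proof}

The following form of a standard argument (cf.\ \cite[\S 3]{Ma}) will be used twice.

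\begin{lemma}\label{regular}
Let $p=2$ and let $(B,\fm)$ be the completed local ring of a surface at a closed point. Assume that $\fm=(x,y,z)$ and $z^2\in(x,y)\fm+\fm^3$. Let $\partial$ be a $2$-closed derivation of $B$ with $\partial x,\partial y\in\fm$ and $\partial z\notin\fm$. Then $B^\partial$ is regular.
\end{lemma}
\begin{proof}
Dividing by a unit we may assume $\partial z=1$. Then $\partial^2=0$ and $B=B^\partial\oplus B^\partial z$. The elements $x'=x+z\partial x$ and $y'=y+z\partial y$ lie in $B^\partial$ and are congruent to $x$ and $y$ modulo $\fm^2$. The maximal ideal of $B/(x',y')$ is generated by $z$, and $z^2\in(z^3)$ in this ring. So its length is at most $2$, and $B^\partial/(x',y')$ has length $1$.
\end{proof}

For Enriques surfaces we refer to \cite{BM}, \cite{CD}. The canonical cover $\pi:Y\to X$ is an integral Gorenstein surface with $\omega_Y\cong\calO_Y$ and ${\rm H}^1(Y,\calO_Y)=0$. If $\pi$ is \'etale, then $Y$ is a $K3$ surface and all genus one fibrations on $X$ are elliptic. Otherwise $p=2$, the surface $X$ is classical or supersingular, $X$ is simply connected, and $\pi$ is a torsor under $\mu_2$ or $\alpha_2$ respectively. Any non-trivial torsor over an Enriques surface under one of these two groups is its canonical cover. Locally $Y$ is then given by $z^2=f$, and the forms $df/f$, respectively $df$, glue to a regular 1-form $\eta$ on $X$. The singular points of $Y$ lie exactly over the zeros of $\eta$. If $Y$ is normal, the zero scheme of $\eta$ is finite of length $c_2(X)=12$.

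\begin{proposition}\label{covers}{\rm (Matsumoto \cite[Theorem 1.4 and \S 3]{Ma}, completing \cite{EHS}, \cite{S})}
Let $Y$ be the canonical cover of a classical or supersingular Enriques surface in characteristic $2$, and assume that $Y$ is normal. Put $\fg={\rm H}^0(Y,T_Y)$.
\begin{itemize}
\item[$(1)$] $T_Y$ is free of rank $2$, and every element of $\fg$ is $2$-closed. If $D\in\fg$ fixes no point, then $Y^D$ is an Enriques surface with canonical cover $Y$.
\item[$(2)$] The singularities of $Y$ form one of the configurations
$$12A_1,\quad 8A_1+D_4^0,\quad 6A_1+D_6^0,\quad 5A_1+E_7^0,$$
$$3D_4^0,\quad D_4^0+D_8^0,\quad D_4^0+E_8^0,\quad D_{12}^0,\quad E_{12}.$$
In the cases of the second line, $\fg$ is abelian and $D^2=0$ for all $D\in\fg$.
\item[$(3)$] The elements of $\fg$ fixing a given singular point form a line. This line is of multiplicative type for a point of type $A_1$ and of additive type otherwise.
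\item[$(4)$] The point $E_{12}$ is the elliptic double point $z^2+x^3+y^7=0$. The exceptional divisor of its minimal resolution is a cuspidal rational curve of arithmetic genus $1$ and self-intersection $-1$. In this case $Y$ is rational.
\end{itemize}
\end{proposition}

We recall that $D_{12}^0$ is the singularity $z^2+x^2y+xy^6=0$.

\begin{lemma}\label{canonical}
Let $X$ be classical or supersingular with normal canonical cover $Y$. Then $\ker\eta$ is a numerically trivial foliation with quotient $Y^{(2)}$, and every other foliation on $X$ has negative degree. If $Z\to X$ is a finite separable morphism of surfaces, then every foliation on $Z$ has degree $\leq 0$.
\end{lemma}
\begin{proof}
We have an exact sequence $0\to\omega_X^{-1}\to T_X\to I\to 0$, where $I\neq\calO_X$ is the ideal of the zeros of $\eta$. The quotient by $\ker\eta$ has function field $k(X)^2(f)=k(Y)^2$. Any other foliation embeds into $I$, so it is $\calO_X(-C)$ for a non-zero effective divisor $C$. Finally, outside a finite set $T_Z$ embeds into the pullback of $T_X$, which is there an extension of two line bundles of degree $0$.
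\end{proof}

\begin{lemma}\label{fibration}
Let $X$ be any Enriques surface, $\pi:Y\to X$ its canonical cover, and $f:X\to{\bf P}^1$ a genus one fibration with half-fiber $F$.
\begin{itemize}
\item[$(1)$] On the normalization of $Y$, the Stein factorization of $f\circ\pi$ consists of a fibration $g$ over ${\bf P}^1$ with fiber class $\pi^*F$ and a double cover ${\bf P}^1\to{\bf P}^1$. A coordinate $s$ on the base of $g$ does not lie in $k(X)$.
\item[$(2)$] Let $f_1$, $f_2$ be two such fibrations with $F_1\cdot F_2=1$, and let $f_1$ be elliptic. Then $k(Y)$ is a separable quadratic extension of $k(s_1,s_2)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\chi(Y,\pi^*F)=2$ and ${\rm H}^2(Y,\pi^*F)=0$, so $\pi^*F$ moves. Its moving part is a sum of fibers of $g$, whereas the fibers of $f\circ\pi$ have class $2\pi^*F$. This gives (1). In (2) the degree is $\pi^*F_1\cdot\pi^*F_2=2$. The function $s_2$ has degree $2$ on the geometric generic fiber of $g_1$. This fiber is a smooth curve of genus one, so $s_2$ is separable on it.
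\end{proof}

\section{Examples}\label{sec3}

In sections \ref{sec3}, \ref{sec4} and \ref{sec5} we assume $p=2$.

\subsection{Surfaces with a common cover}
Let $X$ and $X'$ be two Enriques quotients of a cover $Y$ as in Proposition \ref{covers}. Then $X\to Y^{(2)}\to X'^{(2)}$ is a universal homeomorphism of degree $4$. Each of the three families of type MI, MII and VII in \cite[\S 3]{Ko} consists of quotients of one surface $Y$. Its members are therefore universally homeomorphic to each other.

\subsection{Surfaces whose cover is of type $E_{12}$}\label{example}
The first such surfaces were found by Schr\"oer \cite{S}; see also \cite[\S 5]{Ma}. We need an example containing a parameter. Following the method of \cite{KK}, we divide a Frobenius base change of a rational elliptic surface by a vector field.

Let $\lambda\in k^*$, and let $E$ be the elliptic curve
$$y^2+y=x^3+t^5+\lambda^2t^3$$
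over $k[t]$. Denote by $\calE\to{\bf A}^1$ its base change by $t=s^2$. The substitution $y\mapsto y+s^5+\lambda s^3$ turns the equation of $\calE$ into
\begin{equation}\label{rational}
y^2+y=x^3+s^5+\lambda s^3,
\end{equation}
so $\calE$ is a rational surface. We keep the original coordinates. Let $\xi=\partial_x+x^2\partial_y$ be the invariant vector field dual to $dx$, and put
$$D_0=s^2\partial_s+(s^2+\lambda)\xi .$$
Then $D_0^2=0$ and $D_0$ has no zeros on $\calE$. Thus $\calE^{D_0}$ is a smooth surface with an elliptic fibration over the affine $t$-line. Let $X_\lambda\to{\bf P}^1$ be its relatively minimal completion, and let $Y_\lambda$ be the normalization of $X_\lambda$ in $k(\calE)$.

\begin{proposition}
$X_\lambda$ is a supersingular Enriques surface. Its canonical cover is $Y_\lambda$, and $Y_\lambda$ is of type $E_{12}$.
\end{proposition}
\begin{proof}
Put $x_0=s^2+s+\lambda s^{-1}+(1+\lambda^2)s^{-2}$ and $h=s^5+(1+\lambda)s^3+s^2+\lambda s$. Expanding, we find
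$$x_0^3+s^{10}+\lambda^2s^6\equiv h^2+h \pmod{k[[1/s]]}.$$
By Hensel's lemma $x_0$ is the $x$-coordinate of a point of $E$ over $k((1/s))$. Translation by this point carries $\partial_s$ to $\partial_s+(dx_0/ds)\xi=s^{-2}D_0$. Hence the generic fiber of $X_\lambda$ becomes isomorphic to $E$ over $k((\tau))$, where $\tau=1/t$. Over $k[[\tau]]$ the surface $X_\lambda$ is therefore the regular Weierstrass model
$$y_1^2+\tau^3y_1=x_1^3+\tau+\lambda^2\tau^3\qquad (x_1=\tau^2x,\ y_1=\tau^3y).$$
Its closed fiber is reduced, and its relative dualizing sheaf is generated by $dx/\tau$.

It follows that near this fiber $Y_\lambda$ is the cover $\sigma^2=\tau$, where $\sigma=1/s$. Since $D_0\sigma=1$, the map $Y_\lambda\to X_\lambda$ is an $\alpha_2$-torsor everywhere. The form $ds\wedge dx=d\sigma\wedge(dx/\tau)$ has no zeros or poles on $Y_\lambda$, so $K_{X_\lambda}$ is numerically trivial. The surface $X_\lambda$ is unirational, and it is not a $K3$ surface because it has a non-trivial $\alpha_2$-torsor. So it is a supersingular Enriques surface with canonical cover $Y_\lambda$. This cover is normal and rational, hence of type $E_{12}$.
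\end{proof}

\section{Vector fields fixing all singular points}\label{sec4}

Let $X$ be a classical or supersingular Enriques surface with normal canonical cover $Y$. In this section we assume that a non-zero $D\in\fg$ fixes every singular point of $Y$, and we put $W=Y^D$.

\begin{proposition}\label{quotient}
Under this assumption the following hold.
\begin{itemize}
\item[$(1)$] $Y$ has only one singular point $P$, and it is of type $D_{12}^0$ or $E_{12}$.
\item[$(2)$] $T_W$ is free. There is a vector field $\delta$ on $W$ which fixes the image of $P$ and satisfies $\delta^2=0$ and $W^\delta=Y^{(2)}$. Every $\partial\in{\rm H}^0(W,T_W)$ satisfies $\partial^2\in k\delta$.
\item[$(3)$] $W$ is smooth outside the image of $P$, and this image is not of type $D_{12}^0$.
\item[$(4)$] If $\partial\in{\rm H}^0(W,T_W)\setminus k\delta$ is $2$-closed, then $W^\partial$ is an Enriques surface with canonical cover $W$.
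\end{itemize}
\end{proposition}

By Proposition \ref{covers}, (3), either all singular points of $Y$ are nodes or none is. In the first case $D$ would lift to the blow-up of the nodes. This is a $K3$ surface, which has no non-zero vector fields \cite{RS}. So $Y$ has no nodes, $\fg$ is abelian with all squares zero, and $X$ is supersingular. Let $D_0\in\fg$ be a vector field with quotient $X$. Then $D_0,D$ is a basis of $T_Y$.

Since $D_0$ commutes with $D$, it induces a vector field $\delta$ on $W$, with $\delta^2=0$ and $W^\delta=Y^{(2)}$. Let $V\subset W$ be the image of the smooth locus of $Y$. It is smooth, and $\delta$ has no zeros on it.

The rule $h^2\mapsto(Dh)^2$ defines a derivation of $k(Y)^2$ with kernel $k(W)^2$. Any derivation $\partial$ of $k(W)$ kills $k(W)^2$. So there is a unique $\zeta(\partial)\in k(W)$ with
\begin{equation}\label{zeta}
\partial(h^2)=\zeta(\partial)\,(Dh)^2\qquad (h\in k(Y)).
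\end{equation}
Locally on $V$ we have $\calO_Y=\calO_W[h]$ with $Dh=1$, and the form $d(h^2)$ on $W$ has no zeros because $Y$ is smooth there. By normality we get an exact sequence
\begin{equation}\label{tangent}
0\longrightarrow\calO_W\,\delta\longrightarrow T_W\stackrel{\zeta}{\longrightarrow}\calO_W
\end{equation}
in which $\zeta$ is surjective on $V$. In particular $\omega_W\cong\calO_W$.

\begin{lemma}\label{length}
We have ${\rm H}^1(W,\calO_W)=0$. The ideal $I=D(\calO_Y)$ of $\calO_W$ has colength $2$.
\end{lemma}
\begin{proof}
The sheaf $\calO_W/I$ is supported exactly at the images of the singular points, so ${\rm H}^0(W,I)=0$. The exact sequence $0\to\calO_W\to\calO_Y\to I\to 0$ now gives ${\rm H}^1(W,\calO_W)=0$. As $\omega_W$ is trivial, $\chi(\calO_W)=2=\chi(\calO_Y)$. Hence $\chi(I)=0$ and $\chi(\calO_W/I)=2$.
\end{proof}

Let $P$ be a singular point of $Y$. Denote by $R\subset B$ the completed local rings of $X$ and $Y$ there, and by $\fm$ the maximal ideal of $B$.

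\begin{lemma}\label{form}
We can write $R=k[[x,y]]$ and
$$B=k[[x,y,z]]/(z^2+a^2x+b^2y),\quad D_0=\partial_z,\quad D=b^2\partial_x+a^2\partial_y+c^2\partial_z,$$
after multiplying $D$ by a constant. Here $a,b\in R\cap\fm$ and $c\in\fm$, and $(a^2,b^2)$ is the ideal of the zero scheme of $\eta$. Moreover
$$\dim_k B^D/D(B)=2\dim_k B/(a,b,c,z).$$
\end{lemma}
\begin{proof}
Let $\omega$ be a nowhere vanishing 2-form on $X$. The Cartier operator kills $\omega$; otherwise $X$ would be Frobenius split, and the Frobenius map would be injective on ${\rm H}^1(X,\calO_X)$. So in any formal coordinates the coefficient of $\omega$ contains no monomial $x^iy^j$ with $i$ and $j$ both odd. Normalize its constant term to be $1$. Its lowest non-constant homogeneous part can be written as $\partial_xp_1+\partial_yp_2$, and it disappears in the coordinates $x+p_1$, $y+p_2$. Repeating this, we reach $\omega=dx\wedge dy$.

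Write $B=R[z]/(z^2-f)$ with $D_0=\partial_z$ and $\eta=df$. The field $D$ commutes with $D_0$, so it induces a non-zero vector field $H$ on $X$, and $Hf=0$. The contraction of $\omega$ with $H$ is then a regular 1-form proportional to $\eta$, hence a constant multiple of $\eta$. We may thus assume $H=f_y\partial_x+f_x\partial_y$. From $0=H^2=f_{xy}H$ we get $f_{xy}=0$. After adding an element of $R$ to $z$, we have $f=a^2x+b^2y$.

The element $Dz$ is killed by $D_0$ and by $D$. It is therefore a square in the fraction field of $B$, and so in $B$. Since $D$ fixes $P$, we get $Dz=c^2$ with $c\in\fm$.

Put $S=k[[x,y,z]]$ and $\Phi=z^2+a^2x+b^2y$, and lift $c$ to $S$. Adding $\Phi$ to the lift if necessary, we may assume $c(0,0,z)\neq 0$. Then $a,b,c$ is a regular sequence in $S$. The same formula defines $D$ on $S$, with $D^2=0$ and $D\Phi=0$. The ring $S$ is free over $k[[x^2,y^2,z^2]]$ on the square-free monomials, and in this basis $D$ is the Koszul differential of $b^2,a^2,c^2$. Its homology is the finite-dimensional space
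$$\Gamma=k[[x^2,y^2,z^2]]/(a^2,b^2,c^2).$$
Since $\Phi=z^2+D(xy)$, it acts on $\Gamma$ as multiplication by $z^2$. The homology sequence of $0\to S\stackrel{\Phi}{\to}S\to B\to 0$ shows that $B^D/D(B)$ is an extension of the kernel of this multiplication by its cokernel. Both have dimension $\dim_kS/(a,b,c,z)$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm \ref{quotient}}]
By Lemma \ref{form} every singular point contributes at least $2$ to the colength of $I$. Lemma \ref{length} shows that $P$ is the only singular point, which proves (1), and that $\fm=(a,b,c,z)$.

We now compute $B^D$. The ideal $(a^2,b^2)$ has colength $12$ in $R$, so $(a,b)$ has colength $3$. Thus the linear terms of $a$ and $b$ are dependent, and they are not both zero. Exchanging $x$ and $y$ if necessary, we may assume that $\fm=(a,c,z)$. Write $c=c_0+c_1z$ with $c_0,c_1\in R$. In the discrete valuation ring $R/(a)$ the elements $c_0$, $c^2$ and $b$ have order $1$, $2$ and $3$. So there are $e\in R$ and a unit $\varepsilon\in R$ with
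$$b=ea+nc,\qquad n=\varepsilon c_0c=\varepsilon c(c+c_1z).$$
Let $Q\subset B$ be the subring of squares and $\fq$ its maximal ideal. Put
$$A=a^2,\quad C=c^2,\quad Z=z^2,\quad N=n^2,$$
$$w=x+e^2y+Nz,\qquad u=Cy+Az.$$
Then $\fq=(A,C,Z)$ and $Dw=Du=0$. The equation of $B$ becomes
\begin{equation}\label{relation}
Z=Aw+Nu.
\end{equation}

Let $\fn$ be the maximal ideal of $Q[w,u]$. By (\ref{relation}) we have $Z\in\fn^2$. The class of $w$ in $\fm/\fm^2$ is not a multiple of $z$. Writing it in the basis $a,c,z$ and squaring, we see that a non-trivial linear combination of $A$ and $C$ lies in $\fn^2$. Hence $\fq\subset kv+\fn^2$ and $\fn=(u,v,w)$ for a suitable $v\in\{A,C\}$. Furthermore
\begin{equation}\label{cube}
u^2=C^2y^2+A^2Z\in\fq^3\subset kv^3+\fn^4 .
\end{equation}

The ring $Q[w,u]$ is a complete 2-dimensional domain of embedding dimension at most $3$, so it is Cohen--Macaulay. After inverting $A$, the ring $B$ is generated over it by $1$ and $y$, and $Dy$ is a unit. After inverting $C$, the same holds with $z$ in place of $y$. So $Q[w,u]$ and $B^D$ agree outside the closed point, and therefore
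$$\widehat{\calO}_{W,P}=B^D=Q[w,u].$$

For a double point with quadratic part $u^2$, the cubic part modulo $u$ is an invariant up to a scalar and a linear change of variables. By (\ref{cube}) it is a multiple of a cube for $W$, while it is $x^2y$ for $D_{12}^0$. This proves (3). The formulas $\delta v=0$, $\delta w=N$, $\delta u=A$ show that $\delta$ fixes the image of $P$.

Next we prove that $\zeta$ is surjective at this point. Since $Du=0$, the derivation $h^2\mapsto(Dh)^2$ of $Q$ extends to a derivation $\partial$ of the fraction field of $B^D$ with any prescribed value $\partial u$. By (\ref{relation}) the value $\partial w$ is then determined by
\begin{equation}\label{extend}
A\,\partial w+N\,\partial u=C^2+(Da)^2w+(Dn)^2u .
\end{equation}
We have $D(B)\subset(a^2,c^2)B$, so $(Da)^2$ and $(Dn)^2$ lie in $(A^2,C^2)Q$. Thus the right hand side of (\ref{extend}) is a unit times $C^2$ in $B^D/(A)$. The same is true of $N$. Indeed, $N=\varepsilon^2C(C+c_1^2Z)$ and (\ref{relation}) give
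$$N(1+\varepsilon^2c_1^2Cu)\equiv\varepsilon^2C^2\pmod{A}.$$
So (\ref{extend}) has a solution in $B^D$ for which $\partial u$ is a unit. It defines a derivation of $B^D$ with $\zeta(\partial)=1$. Any other such derivation differs from it by a multiple of $\delta$, and hence also sends $u$ to a unit.

Now (\ref{tangent}) is a short exact sequence, and it splits by Lemma \ref{length}. For a global vector field $\partial$ the function $\zeta(\partial)$ is constant. By (\ref{zeta}) and $D^2=0$ we get $\zeta(\partial^2)=0$, that is, $\partial^2\in k\delta$. This proves (2).

Finally let $\partial$ be as in (4), scaled so that $\zeta(\partial)=1$. Then $\partial^2=0$ by (2). It has no zeros on $V$, and $\partial u$ is a unit. So $W\to W^\partial$ is an $\alpha_2$-torsor. Add constant multiples of $u$ to $v$ and $w$ so that $\partial v,\partial w\in\fn$. As $u^2\in\fn^3$, Lemma \ref{regular} shows that $W^\partial$ is smooth. Its canonical class is numerically trivial by (\ref{sequence}). Its second Betti number is $10$, because it is universally homeomorphic to $X$. Hence it is an Enriques surface with canonical cover $W$.
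\end{proof}

\section{The dual of a cover of type $E_{12}$}\label{sec5}

Let $\pi:Y\to X$ be a canonical cover of type $E_{12}$. Let $D\in\fg$ span the line of vector fields fixing the singular point. We define
$$Y^*=Y^D.$$

\begin{lemma}\label{vertical}
There is a genus one fibration on $X$ such that $Ds=0$, where $s$ is a coordinate on the base of the induced fibration $g$ of $Y$.
\end{lemma}
\begin{proof}
Let $\tilde Y\to Y$ be the minimal resolution and $E$ its exceptional curve. Then $\tilde Y$ is rational, $E^2=-1$ and $K_{\tilde Y}=-E$. So the orthogonal complement $\Lambda$ of $E$ in ${\rm Pic}(\tilde Y)$ is an even unimodular lattice of signature $(1,9)$. It contains the numerical pullback of every Weil divisor on $Y$.

If $X$ contained a $(-2)$-curve, the torsor $\pi$ would be trivial over it. Its preimage would be twice a Weil divisor of square $-1$, which is impossible since $\Lambda$ is even. So $X$ has no curves of negative square, and all fibers of its genus one fibrations are irreducible.

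Choose two isotropic vectors of $\Lambda$ with product $1$ in the closure of the positive cone. All products in $\pi^*{\rm Num}(X)$ are even, so one of the two, say $G$, does not lie in $\pi^*{\rm Num}(X)$. By the Riemann--Roch theorem $G$ is effective. Its image on $Y$ is a non-zero effective divisor of square $0$. It is therefore supported on fibers of a fibration $g$ as in Lemma \ref{fibration}. If all fibers of $g$ were reduced, $G$ would be an integral multiple of $\pi^*F$. So $g$ has a multiple fiber, say over $s=0$.

Every $D'\in\fg$ induces a vector field of square zero on the base of $g$. Thus $D's=\alpha+\beta s^2$ with $\alpha,\beta\in k$. The function $D's$ vanishes along the multiple fiber, so $\alpha=0$. Since $\dim\fg=2$, some non-zero $D'$ kills $s$. If $D'$ fixed no point, $Y$ would be the canonical cover of the Enriques surface $Y^{D'}$, whose function field contains $s$. This contradicts Lemma \ref{fibration}, (1). Hence $D'\in kD$.
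\end{proof}

\begin{theorem}\label{dual}
$Y^*$ is a canonical cover of type $E_{12}$, and $Y^{**}=Y^{(2)}$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{quotient} to $W=Y^*$. Take a vector field $\partial\notin k\delta$ on $W$, and write $\partial^2=\mu\delta$. By Lemma \ref{vertical} the fibration $g$ factors through $W$. So $\partial s=q(s)$ and $\delta s=r(s)$ are polynomials of degree at most $2$, and their derivatives $q'$, $r'$ are constants. We have $r\neq 0$ since $s\notin k(X)$, and then $r'=0$ since $\delta^2=0$. The equation $\partial^2s=\mu\,\delta s$ reads $q'q=\mu r$. Differentiating it gives $q'^2=0$, and hence $\mu=0$.

Thus $\partial$ is $2$-closed, and $W$ is a canonical cover. It has a single singular point, which is not of type $D_{12}^0$. By Proposition \ref{covers} it is of type $E_{12}$. As $\delta$ fixes this point, $W^*=W^\delta=Y^{(2)}$.
\end{proof}

\begin{corollary}\label{onlyE}
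In the situation of section {\rm \ref{sec4}}, the surface $W$ is a canonical cover only if $Y$ is of type $E_{12}$.
\end{corollary}
\begin{proof}
If $W$ is a canonical cover, it is of type $E_{12}$ by Proposition \ref{quotient}, (3). By Theorem \ref{dual} so is $W^*=W^\delta=Y^{(2)}$.
\end{proof}

\begin{proposition}\label{notwist}
If $\lambda$ is transcendental over ${\bf F}_2$, then $Y_\lambda^*$ is not a Frobenius twist of $Y_\lambda$.
\end{proposition}
\begin{proof}
Write $Y=Y_\lambda$ and suppose that $Y^*\cong Y^{(2^r)}$. Applying the duality again gives $Y^{(2)}\cong Y^{(2^{2r})}$. So $Y$ is isomorphic to a non-trivial Frobenius twist of itself.

By Brandhorst, Martin and Schnieders \cite{BMS}, the automorphism group of an Enriques surface has a rational polyhedral fundamental domain on the effective nef cone. Hence $X_\lambda$, and with it $Y$, has only finitely many fibrations up to automorphisms. It follows that the fibration (\ref{rational}) is isomorphic to the one with parameter $\lambda^q$, for some power $q>1$ of $2$.

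The curve (\ref{rational}) is the quadratic twist of $y^2+y=x^3$ by the cover $v^2+v=s^5+\lambda s^3$. This cover is determined by the curve, since it is generated by the $3$-torsion points. So a substitution $s\mapsto\alpha s+\beta$ carries $s^5+\lambda s^3$ to $s^5+\lambda^qs^3$ modulo polynomials of the form $h^2+h$. The coefficients of $s^5$ and $s^3$ give $\alpha^5=1$ and $\lambda^q=\alpha^3\lambda$. Then $\lambda$ is algebraic, a contradiction.
\end{proof}

\section{Classification}\label{sec6}

We begin with inseparable covers.

\begin{theorem}\label{insep}
Let $X$ be a classical or supersingular Enriques surface with normal canonical cover $Y$. Let $X'$ be an Enriques surface universally homeomorphic to $X$. Then the chain $X=S_0\to\cdots\to S_n=X'^{(q)}$ of Lemma {\rm \ref{chain}} is one of the following$:$
\begin{itemize}
\item[$(1)$] $n=0$.
\item[$(2)$] $n=2$, and $S_1=Y^{(2)}$ is the canonical cover of $S_2$.
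\item[$(3)$] $n=3$, $Y$ is of type $E_{12}$, $S_1=Y^{(2)}$, and $S_2=(Y^*)^{(2)}$ is the canonical cover of $S_3$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{chain} and \ref{canonical}, all $\calF_i$ have degree $0$ and $T_{S_i}=\calF_i\oplus\calG_i$ for $0<i<n$. All $K_{S_i}$ and $\calG_i$ then have degree $0$ too. By Lemma \ref{canonical} no $S_i$ with $0<i<n$ is an Enriques surface with normal inseparable cover.

Assume $n\geq 1$. Then $\calF_0=\ker\eta$ and $S_1=Y^{(2)}$. This surface is singular, so $n\geq 2$. A saturated subsheaf of rank one and degree $0$ of a free sheaf is spanned by a global section. Hence $\calF_1$ is spanned by a vector field $D$ on $S_1$.

Suppose $n=2$. As $S_2$ is smooth, $S_1\to S_2$ is flat and locally of the form $z^2=f$. The foliation $\calF_1$ is locally generated by $\partial_z$, so $D$ fixes no point. Thus we are in case (2).

Suppose $n\geq 3$. We claim that $D$ fixes every singular point $P$ of $S_1$. Write $S_1$ at $P$ as $z^2=f(x,y)$ with $f\in(x,y)^2$. The relation $f_xDx=f_yDy$ shows that $Dx$ and $Dy$ vanish at $P$, since $f_x,f_y$ is a regular sequence in the maximal ideal. If $D$ did not fix $P$, then $S_2$ would be smooth at the image of $P$ by Lemma \ref{regular}. The direct summand $\calG_2$ would be a subbundle there. Its quotient $S_1^{(2)}$ would then be smooth at $P$, which is false. This proves the claim.

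Now Proposition \ref{quotient} applies with $W=S_2$. The sheaf $T_{S_2}$ is free, and $\calG_2$ is spanned by $\delta$. So $\calF_2$ is spanned by a $2$-closed vector field outside $k\delta$, and $S_3$ is an Enriques surface with canonical cover $S_2$. Therefore $n=3$. By Corollary \ref{onlyE} the cover $Y$ is of type $E_{12}$, and $S_2=S_1^*$.
\end{proof}

Together with Theorem \ref{dual}, this proves parts (2) and (3) of Theorem \ref{main}. The sufficiency of the conditions there is clear.

\begin{proof}[Proof of Theorem {\rm \ref{morphisms}}]
Both surfaces have Picard number $10$. So $\varphi^*$ is bijective on ${\rm Num}\otimes{\bf Q}$, and $\varphi$ is finite. Let $Z$ be the normalization of $X$ in the separable closure of $k(X)$ in $k(X')$. Then $K_Z$ is numerically equivalent to the ramification divisor of $Z\to X$. By Lemma \ref{canonical} we may apply Lemma \ref{chain}, (2) to $Z$ and $X'$, and we get $\deg K_Z\leq 0$. So the ramification divisor is zero, and $Z\to X$ is \'etale by purity. Since $X$ is simply connected, $Z=X$.

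By Theorems \ref{insep} and \ref{dual} the cover $Y'$ is normal. Moreover $k(Y)$ equals $k(Y')^q$ or, for type $E_{12}$, $k(Y'^*)^q$, with $q\in 2^{\bf Z}$. As both covers have degree $2$, we get $\deg\varphi=q^2$ or $2q^2$ respectively. Hence $q\geq 1$.
\end{proof}

We turn to \'etale covers, so $p$ is again arbitrary. Let $\varphi:X'\to X$ be a finite purely inseparable morphism of degree $p^N$ between any two Enriques surfaces. If $Y\to X$ is \'etale, then $Y'=Y\times_XX'$. In every case $k(Y)$ and $k(Y')$ have the same perfect closure. A genus one fibration $f_i$ on $X$ induces a genus one fibration $f_i'$ on $X'$ and a purely inseparable map between their bases. If $p^{a_i}$ is the degree of this map, then $\varphi^*F_i\equiv p^{a_i}F_i'$. In the notation of Lemma \ref{fibration} we may take $s_i=(s_i')^{p^{a_i}}$.

\begin{lemma}\label{pair}
Assume that $F_1\cdot F_2=1$, that $f_1$ is elliptic, and that $a_1=a_2=N/2$. Then $k(Y)=k(Y')^{q}$ with $q=p^{N/2}$.
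\end{lemma}
\begin{proof}
The assumptions give $F_1'\cdot F_2'=1$, and $f_1'$ is elliptic. By Lemma \ref{fibration}, (2), both $k(Y)$ and $k(Y')^q$ are separable over $k(s_1,s_2)$. So both are equal to the separable closure of this field in the common perfect closure.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}, (1)}]
We may assume that $\varphi$ exists as above. An Enriques surface with \'etale canonical cover has three half-fibers with $F_i\cdot F_j=1$ for $i\neq j$ (Cossec \cite{Co} for $p\neq 2$; Martin, Mezzedimi and Veniani \cite{MMV} in general). Let $g_i$, $g_i'$ be the induced elliptic fibrations on the $K3$ surfaces $Y$, $Y'$, with fiber classes $G_i$, $G_i'$. They have no multiple fibers. Denote by $\psi:Y'\to Y$ the lift of $\varphi$. Then $\psi^*G_i=p^{a_i}G_i'$.

Suppose that $g_i$ has a reducible fiber. For each of its components $C$ we have $\psi^*C=mC'$ with a $(-2)$-curve $C'$, so $m^2=p^N$. The multiplicities in a fiber are coprime on both surfaces. Hence $p^{a_i}=m$, that is, $2a_i=N$.

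Suppose that all fibers of $g_i$ are irreducible, and let $j\neq i$. Then all fibers of $g_i'$ are reduced, so the divisor of the rational 1-form $ds_i'$ on $Y'$ has class $-2G_i'$. The divisor of $ds_j'$ is supported on fibers of $g_j'$. Intersecting with $G_j'$, we see that these two divisors are not linearly equivalent. So $ds_i'$ and $ds_j'$ are not proportional, and $k(Y')$ is separable over $k(s_i',s_j')$. The separable degree is the same as that of $k(Y)$ over $k(s_i,s_j)$, which is $2$. Hence $G_i'\cdot G_j'=2=G_i\cdot G_j$, and $a_i+a_j=N$.

In all cases we obtain $a_i+a_j=N$ for $i\neq j$. So $a_1=a_2=a_3=N/2$, and $k(Y)=k(Y')^q$ by Lemma \ref{pair}. Taking invariants of the covering involution gives $k(X)=k(X')^q$.
\end{proof}

Lemma \ref{pair} also gives a partial result for non-normal covers.

\begin{proposition}\label{nonnormal}
Let $X$ be a classical or supersingular Enriques surface in characteristic $2$, with genus one fibrations $f_1$, $f_2$ such that $F_1\cdot F_2=1$. Assume that $f_1$ has a multiplicative fiber, and that $f_2$ has a multiplicative fiber or is quasi-elliptic. Then an Enriques surface $X'$ is universally homeomorphic to $X$ if and only if the normalizations of $Y$ and $Y'$ are Frobenius twists of each other.
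\end{proposition}
\begin{proof}
The normalization of $Y$ is singular or has non-trivial canonical class. So under the stated condition $Y'$ is not a smooth $K3$ surface, $Y'\to X'$ is inseparable, and sufficiency follows. For necessity we may assume that $\varphi$ exists, and it is enough to show that $2a_i=N$ for $i=1,2$.

Let $f_i$ have a fiber of type ${\rm I}_n$, $n\geq 1$. The corresponding fiber of $f_i'$ has $n$ components and is not simply connected, so it is also of type ${\rm I}_n$. The map of geometric generic fibers is purely inseparable of degree $2^{N-a_i}$. Thus the $j$-invariants satisfy $j=(j')^{2^{N-a_i}}$. Comparing the orders of the poles on the base of $f_i'$ gives $2^{a_i}n=2^{N-a_i}n$.

Let $f_i$ be quasi-elliptic. Then so is $f_i'$. The curve of cusps is a $(-2)$-curve $C$ with $F_i\cdot C=1$ \cite[Chapter V]{CD}. We have $\varphi^*C=2^{N/2}C'$ for a $(-2)$-curve $C'$. So $2^{N/2-a_i}=F_i'\cdot C'$ is an integer, and $2a_i\leq N$. Starting from the curve of cusps of $f_i'$ we get the opposite inequality.
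\end{proof}

\begin{corollary}\label{three}
In characteristic $2$, consider the Enriques surfaces whose canonical covers are resolved by the supersingular $K3$ surface with Artin invariant $1$. Each of the three families {\rm MI}, {\rm MII} and {\rm VII} of such surfaces is a complete universal homeomorphism class of Enriques surfaces.
\end{corollary}
\begin{proof}
The members of one family are universally homeomorphic by section \ref{sec3}. Let $X'$ be universally homeomorphic to one of them. By Theorem \ref{main}, (2) its cover is resolved by the same $K3$ surface, so $X'$ belongs to one of the three families by \cite[Theorem 6.2, Remark 6.3]{Ko}. Type MII is singled out by the point of type $D_4^0$ on the cover. The other two types differ in the number of curves of negative square, which is $20$ for VII and at least $30$ for MI \cite[\S 3]{Ko}.
\end{proof}

Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} studied the reconstruction of a variety from its Zariski topology. Castle and O'Gorman \cite{CO} obtained a version valid in all characteristics. For normal projective surfaces over an uncountable algebraically closed field $k$ it implies the following: if the Zariski topological spaces of $S$ and $S'$ are homeomorphic, then $S'$ is universally homeomorphic to a conjugate of $S$ under an automorphism of $k$. Conjugation does not change the topological space, and Frobenius twists are conjugates. Theorem \ref{main} therefore gives:

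\begin{corollary}\label{zariski}
Let $k$ be uncountable of characteristic $2$. Let $X$ be a classical or supersingular Enriques surface with normal canonical cover $Y$, and let $X'$ be any Enriques surface. Then $X$ and $X'$ are homeomorphic in the Zariski topology if and only if $Y'$ is conjugate under an automorphism of $k$ to $Y$ or, when $Y$ is of type $E_{12}$, to $Y^*$.
\end{corollary}

\end{document}
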